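\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Bil}{\mathrm{Bil}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\Jac}{\mathbf{r}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}

\begin{document}

\title[Quotient branching law via intertwining operators]{A short proof of the quotient branching law for $p$-adic $(\mathrm{GL}_{n+1},\mathrm{GL}_n)$}
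\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a non-Archimedean local field, and let $\pi$ and $\pi'$ be irreducible smooth representations of $\mathrm{GL}_{n+1}(F)$ and $\mathrm{GL}_n(F)$. K.~Y.~Chan proved that $\Hom_{\mathrm{GL}_n(F)}(\pi,\pi')\neq 0$ exactly when $(\pi,\pi')$ is a generalized Gan--Gross--Prasad relevant pair. We give a short proof of this theorem, and of his description of the simple quotients of Bernstein--Zelevinsky derivatives.

There are two main ingredients. Restriction to the mirabolic subgroup turns certain maps between parabolically induced representations into branching maps, and does so injectively. An identity between leading terms of intertwining operators shows that such a map of the appropriate size has irreducible image, and also gives the strong commutativity required for relevance.
\end{abstract}

\maketitle

\part{Introduction}

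\section{Background}

Fix a non-Archimedean local field $F$ and write $G_n=\mathrm{GL}_n(F)$, embedded in $G_{n+1}$ by $g\mapsto\mathrm{diag}(g,1)$. For irreducible smooth complex representations $\pi$ of $G_{n+1}$ and $\pi'$ of $G_n$, the space $\Hom_{G_n}(\pi,\pi')$ has dimension at most one \cite{AGRS10,Ch23}. The quotient branching problem is to decide when it is non-zero. It was first solved in special cases:
\begin{enumerate}
\item for generic pairs, by Jacquet, Piatetski-Shapiro and Shalika \cite{JPSS83};
\item for trivial $\pi'$, by Prasad \cite{Pr93} and Venketasubramanian \cite{Ve13};
\item for $\pi$ a generalized Steinberg representation, by Chan and Savin \cite{CS21};
\item for pairs of Arthur type, by Chan \cite{Ch22}, following a conjecture of Gan, Gross and Prasad \cite{GGP20} and work of Gurevich \cite{Gu22}.
\end{enumerate}

The general solution is due to Chan \cite{ChQ}. His proof rests on the theory of highest derivative multisegments and minimal sequences \cite{ChS}, and on the combinatorial description and duality of strongly commutative triples \cite{ChD}. It then requires a symmetry theorem for relevance, Rankin--Selberg integrals in families, a deformation of branching laws, and a joint induction with a theorem on Bernstein--Zelevinsky (BZ) derivatives. Pattanayak \cite{Pa25} has since made the criterion algorithmic and worked it out for unitary representations, taking the theorem as an input. We know of no other proof of the general case.

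The proof given here uses none of the tools just listed. It works directly from the original definition of relevance, and no result of \cite{ChQ,ChS,ChD} is assumed.

\section{Generalized GGP relevance}

\subsection{Basic notations}\label{ss notation}

Representations are smooth and complex. Let $\Irr$ be the set of irreducible representations of all the $G_n$, $n\ge0$. We write $n(A)=n$ if $A$ is a representation of $G_n$, $A^\vee$ for the smooth dual, $\times$ for normalized parabolic induction, and $\nu=|\det|$. Let $\theta$ be the twist by $g\mapsto g^{-t}$. Then $\theta(A)\cong A^\vee$ for $A\in\Irr$ \cite{GK75}. So the contravariant functor $A\mapsto\theta(A)^\vee$ fixes irreducible representations and reverses the order of products.

For cuspidal $\rho,\rho'\in\Irr$, write $\rho<\rho'$ if $\rho'\cong\nu^c\rho$ for an integer $c>0$. A segment $\Delta=[a,b]_\rho=\{\nu^a\rho,\dots,\nu^b\rho\}$ \emph{begins} at $\nu^a\rho$ and \emph{ends} at $\nu^b\rho$, and $\St(\Delta)$ is its essentially square-integrable representation. Two segments are \emph{linked} if their union is a segment different from both. An ordering $\Delta_1,\dots,\Delta_r$ of a multisegment $\fm$ is \emph{ascending} if, of any two linked segments, the one with the smaller end comes first. For such an ordering put
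\[
\mu(\fm)=\St(\Delta_1)\times\dots\times\St(\Delta_r),\qquad
\lambda(\fm)=\St(\Delta_r)\times\dots\times\St(\Delta_1).
\]
We call $\lambda(\fm)$ \emph{standard} and $\mu(\fm)$ \emph{costandard}, and set $l_a(\fm)=n(\mu(\fm))$. Note that $\mu(\fm)^\vee\cong\lambda(\fm^\vee)$. The letters $\beta,\gamma$ denote multisets of cuspidal representations, viewed as multisegments of singletons.

We use the following parts of the classification \cite{Ze80,Ta90}.
\begin{itemize}
\item The product of the $\St(\Delta)$ over pairwise unlinked segments is irreducible, generic, and independent of the order. Two ascending orders differ by exchanges of adjacent unlinked segments, so $\mu(\fm)$ and $\lambda(\fm)$ depend only on $\fm$.
\item The non-zero Jacquet modules of $\St([a,b]_\rho)$ with two blocks are the representations $\St([c+1,b]_\rho)\boxtimes\St([a,c]_\rho)$.
\item The cosocle of $\lambda(\fm)$ and the socle of $\mu(\fm)$ are the same irreducible representation $\St(\fm)$, which occurs once in each. Every element of $\Irr$ arises in this way.
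\item The other composition factors of $\mu(\fm)$ have the form $\St(\fm')$, where $\fm'$ is obtained by repeatedly replacing two linked segments by their union and intersection. Exactly one composition factor is generic.
\end{itemize}

\subsection{Geometric lemma}\label{ss geometric}

Let $\Jac_l(A)$ be the normalized Jacquet module of $A$ for the standard Levi subgroup $G_{n(A)-l}\times G_l$; it is zero if $l>n(A)$. We drop $l$ when it is clear. If $W$ is a representation of a product of general linear groups, then $B\times W$, $W\times B$ and $\Jac_l(W)$ are formed in the \emph{first} factor. Thus $C\times(X\boxtimes S)=(C\times X)\boxtimes S$.

The top and bottom layers in the geometric lemma \cite{BZ77} give natural maps
\[
p_{A,B}:\Jac_l(A\times B)\twoheadrightarrow A\times\Jac_l(B),\qquad
\iota_{A,B}:\Jac_l(A)\times B\hookrightarrow\Jac_l(A\times B).
\]
We recall the formulas, omitting modulus characters and writing $[\,\cdot\,]$ for the class in a Jacquet module. The map $p$ sends $[\varphi]$ to $g\mapsto[\varphi(\mathrm{diag}(g,1_l))]$. The image of $\iota$ consists of the classes of functions supported on the open double coset, and $\iota^{-1}$ sends such a class $[\varphi]$ to
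\begin{equation}\label{eq iota}
g\mapsto\int_{\mathrm{Mat}_{n(B),l}}[\varphi(w_x\,\mathrm{diag}(g,1_l))]\,dx,\qquad
w_x=\begin{pmatrix}1_{n(A)-l}&&\\&0&1_l\\&1_{n(B)}&x\end{pmatrix}.
\end{equation}
If $l=n(A)$, then $\Jac_l(A)\times B=B\boxtimes A$. Bernstein's second adjointness (see \cite{BK15}) says that
\[
\Hom(A\times B,Z)\longrightarrow\Hom(B\boxtimes A,\Jac_l(Z)),\qquad f\mapsto f^\flat:=\Jac_l(f)\circ\iota_{A,B},
\]
is a bijection.

\subsection{Generalized GGP relevance}\label{ss relevance}

Call $S\in\Irr$ \emph{$\square$-irreducible} if $S\times S$ is irreducible. Generic irreducible representations are examples. For such $S$, the following is proved in \cite[Section 2]{LM18}, after \cite{KKKO15}. If $Y\in\Irr$, then
\[
I^R_S(Y):=\mathrm{soc}(Y\times S)\quad\text{and}\quad I^L_S(Y):=\mathrm{soc}(S\times Y)
\]
are irreducible, $I^R_S(Y)$ is also the cosocle of $S\times Y$, and the maps $I^R_S,I^L_S:\Irr\to\Irr$ are injective. In particular $I^R_S(Y)^\vee\cong I^L_{S^\vee}(Y^\vee)$.

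The \emph{derivatives} $D^R_S,D^L_S$ are the inverses of the \emph{integrals} $I^R_S,I^L_S$, and are set to $0$ outside their images. By second adjointness, $D^R_S(X)$ is the unique $\tau\in\Irr$, if there is one, with $\tau\boxtimes S\hookrightarrow\Jac(X)$. This embedding is unique up to a scalar, so we regard $D^R_S(X)\boxtimes S$ as a submodule of $\Jac(X)$. For $S=\St(\Delta)$ we use the subscript $\Delta$.

For $\fm=\{\Delta_1,\dots,\Delta_r\}$ in an ascending order, put
\[
I^R_\fm=I^R_{\Delta_1}\circ\dots\circ I^R_{\Delta_r},\qquad
I^L_\fm=I^L_{\Delta_r}\circ\dots\circ I^L_{\Delta_1},
\]
and let $D^R_\fm,D^L_\fm$ be their inverses. They depend only on $\fm$, because $\St(\Delta)\times\St(\Delta')$ is $\square$-irreducible for unlinked $\Delta,\Delta'$. Composing cosocle projections, respectively socle inclusions, gives maps
\begin{equation}\label{eq canonical}
\mu(\fm)\times Y\twoheadrightarrow I^R_\fm(Y),\qquad I^L_\fn(X)\hookrightarrow\lambda(\fn)\times X .
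\end{equation}

\begin{definition}[{\cite[Definitions 2.2--2.4]{ChQ}, \cite[Definition 1.1]{ChD}}]\label{def relevant}
Let $X\in\Irr$.
\begin{enumerate}
\item Let $\Delta,\Delta'$ be segments, $S=\St(\Delta)$, $S'=\St(\Delta')$ and $\omega=I^L_{\Delta'}(X)$. The triple $(\Delta,\Delta',X)$ is \emph{pre-RdLi-commutative} if $D^R_\Delta(X)\ne0$ and the composition
\[
D^R_\Delta(\omega)\boxtimes S\hookrightarrow\Jac(\omega)\hookrightarrow\Jac(S'\times X)\xrightarrow{\ p\ }S'\times\Jac(X)
\]
is non-zero. It is \emph{strongly RdLi-commutative} if, in addition, the image lies in $(S'\times D^R_\Delta(X))\boxtimes S$.
\item Let $\fm=\{\Delta_1,\dots,\Delta_r\}$ and $\fn=\{\Delta'_1,\dots,\Delta'_s\}$ be in ascending orders, and let $\fm_i,\fn_k$ consist of their first $i$ and $k$ segments. The triple $(\fm,\fn,X)$ is \emph{strongly RdLi-commutative} if
$(\Delta_i,\Delta'_k,I^L_{\fn_{k-1}}\circ D^R_{\fm_{i-1}}(X))$ is so for all $1\le i\le r$ and $1\le k\le s$.
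\item A pair $(\pi,\pi')$ in $\Irr$ is \emph{relevant} if there is a strongly RdLi-commutative triple $(\fm,\fn,\nu^{1/2}\pi)$ with $D^R_\fm(\nu^{1/2}\pi)\cong D^L_\fn(\pi')\neq0$.
\end{enumerate}
\end{definition}

The choice of ascending orders will not matter. Our proof of sufficiency accepts any choice, and our proof of necessity verifies the definition for every choice.

\section{Main results and techniques}

\subsection{Main results}

\begin{theorem}\label{thm main}
Let $\pi\in\Irr(G_{n+1})$ and $\pi'\in\Irr(G_n)$. The following are equivalent:
\begin{enumerate}
\item[(a)] $(\pi,\pi')$ is relevant;
\item[(b)] $I^R_\fm(\pi')\cong I^L_\fn(\nu^{1/2}\pi)$ for some multisegments $\fm,\fn$;
\item[(c)] there is a non-zero map $\mu(\fm)\times\pi'\to\lambda(\fn)\times\nu^{1/2}\pi$ for some multisegments $\fm,\fn$;
\item[(d)] $\Hom_{G_n}(\pi,\pi')\ne0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm exhaustion}
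Let $\pi\in\Irr$ and let $\tau$ be a simple quotient of a BZ derivative $\pi^{(i)}$. Then $\tau\cong D^R_\fm(\pi)$ for some multisegment $\fm$.
\end{theorem}

The equivalence of (a) and (d) is \cite[Theorem 4.1]{ChQ}, and Theorem \ref{thm exhaustion} is \cite[Theorem 4.2]{ChQ}. Conditions (b) and (c) are the intermediate steps of our proof. Chan also proves that minimal $\fm,\fn$ are unique, and identifies $l_a(\fm)$ with the layer of the BZ filtration that carries the branching map. We neither use nor reprove these supplements.

\subsection{Examples}
\begin{enumerate}
\item Let $\pi$ and $\pi'$ be generic. Then $\nu^{1/2}\pi$ is costandard and $\pi'$ is standard. Any non-zero intertwining operator $\nu^{1/2}\pi\times\pi'\to\pi'\times\nu^{1/2}\pi$ verifies (c).
\item Let $\pi$ and $\pi'$ be trivial. Then $\nu^{1/2}\pi$ embeds in $\pi'\times\nu^{(n+1)/2}$, so (b) holds with $\fm=\{\nu^{(n+1)/2}\}$ and $\fn=\emptyset$.
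\end{enumerate}

\subsection{Techniques and outline of proofs}

Besides the facts above, we use the basic theory of intertwining operators and of the mirabolic subgroup, recalled in Sections \ref{ss intertwining} and \ref{ss mirabolic}. The only result on branching that we quote is the following one, which is an input of \cite{ChQ} as well.

\begin{theorem}[{\cite[Theorem 1.1]{Ch23}}]\label{thm mult one}
If $\Lambda$ and $\Lambda'$ are standard modules of $G_{n+1}$ and $G_n$, then the space of $G_n$-invariant bilinear forms on $\Lambda\times\Lambda'$ is one-dimensional.
\end{theorem}

The implications (a)$\Rightarrow$(b)$\Rightarrow$(c) are formal. The rest has three components.
\begin{enumerate}
\item {\bf Restriction to the mirabolic subgroup.} A map as in (c) is an invariant pairing of two induced representations. We restrict it to two small mirabolic submodules. Kirillov models show that the restriction is non-zero, and it is the same thing as a branching map. This gives (c)$\Rightarrow$(d). The calculus of mirabolic pairings is that of \cite{BZ77,JPSS83}; compare also \cite{Be84}.
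\item {\bf Standard modules.} Given (d), we construct a map as in (c) for standard modules, and Theorem \ref{thm mult one} makes it descend. Its size is such that it is detected on the top layer of the geometric lemma. We take from \cite{ChQ} the idea of finding the correct size by combining Theorem \ref{thm mult one} with the Ext-orthogonality of standard and costandard modules.
\item {\bf Leading terms of intertwining operators.} For a map detected on the top layer, Proposition \ref{prop identity} leads to both the irreducibility of the image and the strong commutativity. This completes (d)$\Rightarrow$(a), and Theorem \ref{thm exhaustion} comes from the case $\fn=\emptyset$. The proposition is modelled on the argument by which Kang, Kashiwara, Kim and Oh \cite{KKKO15} prove simplicity of socles.
\end{enumerate}

\part{Strongly commutative triples}

\section{The top layer of a map}

For a map $f:A\times B\to C\times D$, define
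\[
f^A:=p_{C,D}\circ f^\flat:\ B\boxtimes A\longrightarrow C\times\Jac_{n(A)}(D).
\]
This construction is natural in $A,B,C$ and $D$. The composition in Definition \ref{def relevant}(1) is $f^S$ for the map $f:S\times D^R_\Delta(\omega)\twoheadrightarrow\omega\hookrightarrow S'\times X$.

\begin{lemma}\label{lem rules}
\begin{enumerate}
\item $p_{A\times B,C}=(1_A\times p_{B,C})\circ p_{A,B\times C}$.
\item Let $f:A\times B\to C\times D$, and view $f\times1_E$ as a map $A\times(B\times E)\to C\times(D\times E)$. Then
\[
(f\times1_E)^A=(1_C\times\iota_{D,E})\circ(f^A\times1_E).
\]
\item Let $f:A_1\times A_2\times B\to C\times D$. If $f^{A_1\times A_2}\ne0$, then $(f^{A_1})^{A_2}\ne0$, and in particular $f^{A_1}\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both sides of (1) are the same restriction of functions. Part (2) follows from the naturality of $\iota$ and the identities
\begin{align*}
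\iota_{A,B\times E}&=\iota_{A\times B,E}\circ(\iota_{A,B}\times1_E),\\
p_{C,D\times E}\circ\iota_{C\times D,E}&=(1_C\times\iota_{D,E})\circ(p_{C,D}\times1_E).
\end{align*}
The first is Fubini's theorem for \eqref{eq iota}. In the second, both sides vanish for reasons of support if $n(A)>n(D)$. Otherwise $w_x$ does not involve the first $n(C)$ coordinates, so the integral \eqref{eq iota} commutes with the restriction defining $p$.

For (3), let $l_i=n(A_i)$ and apply second adjointness to $f^{A_1\times A_2}$ in the last factor. We obtain a non-zero composition
\[
B\boxtimes A_2\boxtimes A_1\hookrightarrow\Jac_{l_2}\Jac_{l_1}(A_1\times A_2\times B)\to\Jac_{l_2}\Jac_{l_1}(C\times D)\twoheadrightarrow C\times\Jac_{l_2}\Jac_{l_1}(D).
\]
The first arrow is the inclusion of the open double coset, the second is induced by $f$, and the third is restriction to the closed double coset. Carrying out the inclusion and the restriction in two stages gives $(f^{A_1})^{A_2}$.
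\end{proof}

The next lemma is known \cite{KKKO15,LM18}; we include the short proof.

\begin{lemma}\label{lem nonzero}
Let $Y\in\Irr$, and let $u:U\to Y\times V$ and $v:B\times Y\to W$ be non-zero maps. Then $(v\times1_V)\circ(1_B\times u)\ne0$.
\end{lemma}

\begin{proof}
Let $\hat u:\Jac(U)\to Y\boxtimes V$ correspond to $u$ under Frobenius reciprocity. Its image is $Y\boxtimes V_0$ with $V_0\ne0$. The map in question corresponds to $(v\boxtimes1_V)\circ(1_B\times\hat u)\circ p_{B,U}$, whose image is $\mathrm{im}(v)\boxtimes V_0\neq0$.
\end{proof}

\section{An identity for leading terms}

In this section $S$ is a fixed $\square$-irreducible representation and $\Jac=\Jac_{n(S)}$.

\subsection{Intertwining operators}\label{ss intertwining}

Let $K=\mathbb C(z)$ and let $\mathcal O\subset K$ be the local ring at $z=1$. Let $S_{\mathcal O}\subset S_K$ be the twists of $S\otimes\mathcal O$ and $S\otimes K$ by $g\mapsto z^{\mathrm{val}(\det g)}$. For $A$ of finite length, the integral $J_A\varphi(g)=\int\varphi(w_xg)\,dx$ continues rationally to the standard intertwining operator
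\[
J_A:S_K\times A\to A\times S_K
\]
(see \cite[Section IV]{Wa03} and \cite[Section 2]{LM18}). It is natural in $A$, and
\begin{equation}\label{eq J}
J_{A\times B}=(1_A\times J_B)\circ(J_A\times1_B),\qquad (J_A)^{S_K}=1_{A\boxtimes S_K}.
\end{equation}
The second equality holds because, for $\varphi$ supported on the open double coset, $J_A\varphi(1)$ is the integral \eqref{eq iota}.

For $A\neq0$, let $k_A$ be the least integer such that $(z-1)^{k_A}J_A$ maps $S_{\mathcal O}\times A$ into $A\times S_{\mathcal O}$. Reduction modulo $z-1$ gives a non-zero map
\[
R_A:S\times A\to A\times S.
\]
By Schur's lemma, $R_S$ is a non-zero scalar $c$. For $Y\in\Irr$, the image of $R_Y$ is $I^R_S(Y)$ \cite[Section 2]{LM18}.

\subsection{The identity}

\begin{proposition}\label{prop identity}
Let $X,Y\in\Irr$, let $B,C$ have finite length, and let $f:B\times S\times Y\to C\times X$. Put
\[
g=f\circ(R_B\times1_Y):\ S\times(B\times Y)\to C\times X .
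\]
If $g^S\ne0$, then
\begin{equation}\label{eq identity}
(1_C\times R_X^\flat)\circ(f\boxtimes1_S)=c\,(1_C\times\iota_{X,S})\circ(g^S\times1_S)\circ\big((1_B\times R_Y)\boxtimes1_S\big)
\end{equation}
as maps from $(B\times S\times Y)\boxtimes S$ to $C\times\Jac(X\times S)$. Moreover, $f$ factors through the quotient $B\times I^R_S(Y)$.
\end{proposition}

\begin{proof}
{\bf Step 1: An identity over $K$.} Let $Z=B\times S\times Y$. By naturality,
\[
J_{C\times X}\circ(1\times f)=(f\times1)\circ J_Z:\ S_K\times Z\to C\times(X\times S_K).
\]
By \eqref{eq J} and Lemma \ref{lem rules}(2), $(J_C\times1_X)^{S_K}=1_C\times\iota_{S_K,X}$, and hence $(J_{C\times X})^{S_K}=1_C\times J_X^\flat$. Therefore
\begin{equation}\label{eq over K}
(1_C\times J_X^\flat)\circ(f\boxtimes1)=\big((f\times1)\circ J_Z\big)^{S_K}.
\end{equation}

\noindent{\bf Step 2: Leading terms.} Multiplied by $(z-1)^{k_X}$, the left side of \eqref{eq over K} is defined over $\mathcal O$ and reduces to the left side of \eqref{eq identity}.

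Let $k=k_B+k_S+k_Y$, and factor $J_Z$ into three operators by \eqref{eq J}. We see that $(z-1)^kJ_Z$ is defined over $\mathcal O$, with reduction
\[
(1_{B\times S}\times R_Y)\circ(1_B\times R_S\times1_Y)\circ(R_B\times1_{S\times Y})=c\,R_B\times R_Y .
\]
Hence $(z-1)^k(f\times1)\circ J_Z$ reduces to $c\,(g\times1_S)\circ(1_{S\times B}\times R_Y)$. By naturality and Lemma \ref{lem rules}(2), the right side of \eqref{eq over K}, multiplied by $(z-1)^k$, is defined over $\mathcal O$ and reduces to the right side of \eqref{eq identity}.

\noindent{\bf Step 3: Both leading terms are non-zero.} The map $R_X^\flat$ is non-zero on the irreducible representation $X\boxtimes S$, so it is injective. As $f\neq0$, the left side of \eqref{eq identity} is non-zero.

The kernel of $g^S$ is $B_0\boxtimes S$ for a proper submodule $B_0$ of $B\times Y$. Let $v$ be the quotient map by $B_0$. The right side of \eqref{eq identity} is $\big((v\times1_S)\circ(1_B\times R_Y)\big)\boxtimes1_S$ followed by an injection. It is non-zero by Lemma \ref{lem nonzero}.

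By exactness, $C\times\Jac(X\times S_{\mathcal O})$ embeds in $C\times\Jac(X\times S_K)$. If $k\ne k_X$, one of the two maps over $\mathcal O$ in Step 2 would thus be a positive power of $z-1$ times the other, and would reduce to zero. So $k=k_X$, and \eqref{eq identity} follows.

Finally, \eqref{eq identity} and the injectivity of $R_X^\flat$ show that $f$ vanishes on $B\times\ker R_Y$.
\end{proof}

\subsection{Pre-commutativity $\Rightarrow$ strong commutativity}

\begin{corollary}\label{cor strong}
Let $X,Y\in\Irr$, let $C$ have finite length, and let $f:S\times Y\to C\times X$ satisfy $f^S\ne0$. Then $D^R_S(X)\ne0$, and the image of $f^S$ lies in $(C\times D^R_S(X))\boxtimes S$.
\end{corollary}

\begin{proof}
Evaluating functions at the identity, we get from $f^S$ a non-zero $G_{n(S)}$-map $S\to\Jac(X)$. So the $S$-isotypic part of $\Jac(X)$ is non-zero. It has finite length, and hence contains an irreducible submodule $T=\tau\boxtimes S$. Thus $\tau=D^R_S(X)$.

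Let $h:S\times\tau\twoheadrightarrow X$ be the map for which $h^\flat$ is the inclusion of $T$. Apply \eqref{eq identity} to $h$, with $B$ and $C$ the trivial representation of $G_0$. As $h$ is surjective, the image of $R_X^\flat$ lies in $\iota_{X,S}(T\times S)$.

Now apply \eqref{eq identity} to $f$, with $B$ trivial. Let $\bar f$ be the composition of $f^S$ with the projection to $C\times(\Jac(X)/T)$. Since $\iota_{X,S}$ is injective, the previous paragraph gives
\[
(\bar f\times1_S)\circ(R_Y\boxtimes1_S)=0.
\]
If $\bar f$ were non-zero, it would be injective, because $Y\boxtimes S$ is irreducible. This would force $R_Y=0$. Hence $\bar f=0$.
\end{proof}

\begin{remark}
Thus a triple is strongly RdLi-commutative as soon as the composition in Definition \ref{def relevant}(1) is non-zero. For segments, the passage from pre-commutativity to strong commutativity is \cite[Theorem 1.3]{ChD}. Corollary \ref{cor strong} allows arbitrary $\square$-irreducible $S$ and $S'$, and so also proves \cite[Conjecture 1.2]{ChD} for $\mathrm{GL}_n(F)$.
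\end{remark}

\section{Strong commutation for multisegments}

\begin{proposition}\label{prop grid}
Let $X,Y\in\Irr$, and let $\fm,\fn$ be multisegments in ascending orders with $I^R_\fm(Y)\cong I^L_\fn(X)$. Let $f:\mu(\fm)\times Y\to\lambda(\fn)\times X$ be the composition of the maps \eqref{eq canonical}. If $f^{\mu(\fm)}\ne0$, then $(\fm,\fn,X)$ is strongly RdLi-commutative and $Y\cong I^L_\fn\circ D^R_\fm(X)$.
\end{proposition}

\begin{proof}
We use induction on the number of segments of $\fm$, the empty case being trivial. In the notation of Definition \ref{def relevant}(2), put
\[
S=\St(\Delta_1),\quad D=D^R_{\Delta_1},\quad \fm'=\fm-\Delta_1,\quad S'_k=\St(\Delta'_k),\quad X_k=I^L_{\fn_k}(X).
\]
Then $D(X_s)\cong I^R_{\fm'}(Y)$. Write $f=e\circ(1_S\times v)$, where
\[
v:\mu(\fm')\times Y\twoheadrightarrow D(X_s),\qquad e:S\times D(X_s)\twoheadrightarrow X_s\hookrightarrow\lambda(\fn)\times X .
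\]
By Lemma \ref{lem rules}(3), $f^S=e^S\circ(v\boxtimes1)$ is non-zero. Let $q_k$ be the composition
\[
\Jac(X_k)\hookrightarrow\Jac(S'_k\times X_{k-1})\xrightarrow{\ p\ }S'_k\times\Jac(X_{k-1}).
\]
By Lemma \ref{lem rules}(1), the non-zero map $e^S$ is the restriction of
\[
(1\times q_1)\circ\dots\circ(1\times q_{s-1})\circ q_s
\]
to $D(X_s)\boxtimes S$. In particular, $q_s$ is non-zero on $D(X_s)\boxtimes S$. By Corollary \ref{cor strong}, $(\Delta_1,\Delta'_s,X_{s-1})$ is strongly RdLi-commutative, and $q_s$ maps $D(X_s)\boxtimes S$ into $(S'_s\times D(X_{s-1}))\boxtimes S$. Since $e^S\ne0$, the map $q_{s-1}$ is then non-zero on $D(X_{s-1})\boxtimes S$.

Continuing in this way, every $(\Delta_1,\Delta'_k,X_{k-1})$ is strongly RdLi-commutative, and $q_k$ restricts to $u_k\boxtimes1_S$ for an embedding $u_k:D(X_k)\hookrightarrow S'_k\times D(X_{k-1})$. Consequently
\[
I^R_{\fm'}(Y)\cong D(X_s)\cong I^L_\fn(D(X)).
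\]
The corresponding map $f':\mu(\fm')\times Y\to\lambda(\fn)\times D(X)$ is the composition of $v$ with the $u_k$. So $f^S$ is $f'\boxtimes1_S$ followed by the map induced by $D(X)\boxtimes S\subset\Jac(X)$. By Lemma \ref{lem rules}(3), $(f^S)^{\mu(\fm')}\ne0$, and naturality gives $(f')^{\mu(\fm')}\ne0$. The induction hypothesis for $(\fm',\fn,D(X))$ now gives the remaining triples and the isomorphism.
\end{proof}

\part{Proof of sufficiency of generalized relevance}

\section{Products of cuspidal representations}

\begin{lemma}\label{lem cokernel}
Let $\Delta=[a,b]_\rho$, $S=\St(\Delta)$ and $\rho'=\nu^{a-1}\rho$. Suppose that no element of $\beta$ is greater than $\nu^b\rho$. The cokernel of $R_{\mu(\beta)}:S\times\mu(\beta)\to\mu(\beta)\times S$ is zero if $\rho'\notin\beta$, and is isomorphic to $\mu(\beta-\rho')\times\St([a-1,b]_\rho)$ otherwise.
\end{lemma}

\begin{proof}
Write $\mu(\beta)=B_1\times B_2\times B_3$, where $B_2$ is the product of the $k\ge0$ factors equal to $\rho'$, and $B_3$ is the product of the factors lying in $\Delta$. No factor of $B_1$ or $B_3$ is linked to $\Delta$. By \eqref{eq J}, $R_{B_1}$ and $R_{B_3}$ are therefore isomorphisms, and $R_{\mu(\beta)}$ is the composition of the maps induced by the three $R_{B_i}$. Its cokernel is $B_1\times\mathrm{coker}(R_{B_2})\times B_3$, which is zero if $k=0$.

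Let $k>0$. By Section \ref{ss notation}, the costandard module $B_2\times S$ has length two. Its socle is the image of $R_{B_2}$, and its other factor is the generic representation $(\rho')^{\times(k-1)}\times\St([a-1,b]_\rho)$. Finally, $\St([a-1,b]_\rho)$ commutes with the factors of $B_3$.
\end{proof}

We recover a known fact (compare \cite{JS83}).

\begin{corollary}\label{cor cuspidal cover}
If $\beta$ is the cuspidal support of $\fm$, then $\mu(\fm)$ is a quotient of $\mu(\beta)$, and $\lambda(\fm)$ embeds in $\lambda(\beta)$.
\end{corollary}

\begin{proof}
Choose $\Delta\in\fm$ with maximal end. Starting from the singleton at this end, repeated use of Lemma \ref{lem cokernel} shows that $\mu(\beta-\Delta)\times\St(\Delta)$ is a quotient of $\mu(\beta)$. By induction it surjects onto $\mu(\fm-\Delta)\times\St(\Delta)=\mu(\fm)$. The second claim is the dual of the first.
\end{proof}

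\section{Constructing branching laws by restriction}

\subsection{The mirabolic subgroup}\label{ss mirabolic}

Let $M_k\subset G_k$ be the subgroup of matrices with last row $(0,\dots,0,1)$. Let $V_k$ be its unipotent radical, with its usual non-trivial character $\psi$. With $\ind$ denoting unnormalized compact induction, the functors of \cite[Section 3]{BZ77} are
\[
\Phi^+(\kappa)=\ind_{M_kV_{k+1}}^{M_{k+1}}(\nu^{1/2}\kappa\otimes\psi),\qquad
\Phi^-(\kappa)=\nu^{-1/2}\kappa_{V_{k+1},\psi}.
\]
They are exact, and $\Phi^-\Phi^+\cong\mathrm{id}$. Put $\Gamma_j=(\Phi^+)^{j-1}(1)$, an irreducible representation of $M_j$. If $\sigma$ is a product of cuspidal representations with $n(\sigma)=j\ge1$, then $\sigma|_{M_j}$ contains a unique copy of $\Gamma_j$, and $(\Phi^-)^{j-1}(\sigma/\Gamma_j)=0$.

Let $Z$ be a representation of $G_m$, let $P$ be the standard parabolic subgroup of type $(j,m)$, and let $M=M_{j+m}$. There is an open dense double coset $PwM$, where $w$ is chosen so that $P\cap wMw^{-1}$ projects onto $M_j\times G_m$. Following \cite[4.12]{BZ77}, let
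\[
\Gamma_j\times Z\subset(\sigma\times Z)|_M
\]
be the space of functions $\varphi$ supported on $PwM$ with $\varphi(wM)\subset\Gamma_j\otimes Z$. In particular, $\Gamma_1\times Z=\ind_{G_m}^{M_{m+1}}(\nu^{-1/2}Z)$. We quote two results of Bernstein and Zelevinsky.
\begin{enumerate}
\item[(M1)] (Kirillov model; \cite[Theorem 4.11]{BZ77}, see also \cite{JS83}.) If $l_a(\beta)=j\geq1$, then every non-zero $M_j$-submodule of $\lambda(\beta)$ contains $\Gamma_j$.
\item[(M2)] (A case of \cite[Proposition 4.13]{BZ77}.) Naturally in $Z$, we have $\Gamma_{j+1}\times Z\cong\Phi^+(\Gamma_j\times Z)$ and, for $m\ge1$, $\Phi^-(\Gamma_1\times Z)\cong Z|_{M_m}$.
\end{enumerate}

Write $\Bil_H$ for the space of $H$-invariant bilinear forms. Frobenius reciprocity gives $\Bil_M(\kappa,\ind_H^M\kappa')\cong\Bil_H(\kappa,\chi\kappa')$, where $\chi$ is the absolute value of the determinant of $H$ on $\mathrm{Lie}(M)/\mathrm{Lie}(H)$. Inside $M_{k+1}$, we have $\chi=\nu^{-1}$ for $H=M_kV_{k+1}$, and $\chi=\nu$ for $H=G_k$. Also, $\psi$ and $\psi^{-1}$ are conjugate by $\mathrm{diag}(-1_k,1)$, which centralizes $M_k$. Hence
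\begin{align}
\Bil_{M_{k+1}}(\kappa,\Phi^+\kappa')&\cong\Bil_{M_k}(\Phi^-\kappa,\kappa'),\label{eq bil one}\\
\Bil_{M_{k+1}}(\kappa,\Gamma_1\times Z)&\cong\Bil_{G_k}(\nu^{1/2}\kappa,Z).\label{eq bil two}
\end{align}

\subsection{A construction}

\begin{lemma}\label{lem dense}
Let $\sigma=\mu(\beta)$ with $n(\sigma)=j\ge1$, and let $Z$ have finite length. The annihilator of $\Gamma_j\times Z\subset\sigma\times Z$ in $\sigma^\vee\times Z^\vee$ is zero.
\end{lemma}

\begin{proof}
First consider the annihilator of $\Gamma_j\subset\sigma$ in $\sigma^\vee=\lambda(\beta^\vee)$. If it were non-zero, it would contain a copy of $\Gamma_j$ by (M1). The canonical pairing would then give a non-zero element of $\Bil_{M_j}(\sigma/\Gamma_j,\Gamma_j)$. This space is zero by \eqref{eq bil one}, so the annihilator is zero.

The pairing of $\sigma\times Z$ with $\sigma^\vee\times Z^\vee$ is an integral over $P\backslash G_{j+m}$. Suppose $\varphi'$ annihilates $\Gamma_j\times Z$, and let $x\in wM$. Testing against functions supported near $Px$ shows that $\varphi'(x)$ annihilates $\Gamma_j\otimes Z$. By the first paragraph, $\varphi'(x)=0$. As $PwM$ is dense, $\varphi'=0$.
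\end{proof}

\begin{proposition}\label{prop restriction}
Let $l_a(\beta)=j+1$ and $l_a(\gamma)=j\ge0$. For representations $X$ of $G_{n+1}$ and $Y$ of $G_n$ of finite length, there is an injective linear map
\[
\Theta:\Hom\big(\mu(\beta)\times Y,\ \lambda(\gamma)\times X\big)\hookrightarrow\Bil_{G_n}(\nu^{1/2}X^\vee,Y),
\]
natural in $X$ and $Y$.
\end{proposition}

\begin{proof}
Let $M=M_{n+j+1}$, and consider the $M$-submodules
\[
\mathcal T=\Gamma_{j+1}\times Y\subset\mu(\beta)\times Y,\qquad
\mathcal T'=\Gamma_j\times X^\vee\subset\mu(\gamma^\vee)\times X^\vee=(\lambda(\gamma)\times X)^\vee .
\]
If $j=0$, take $\mathcal T'=X^\vee$. Given $f$, let $\Theta(f)\in\Bil_M(\mathcal T',\mathcal T)$ be the form $(\varphi',\varphi)\mapsto\langle\varphi',f(\varphi)\rangle$.

Suppose $\Theta(f)=0$. Lemma \ref{lem dense} for $\mathcal T'$ gives $f(\mathcal T)=0$. So the image of $f^\vee$ annihilates $\mathcal T$, and Lemma \ref{lem dense} for $\mathcal T$ gives $f=0$.

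By (M2), $\mathcal T\cong(\Phi^+)^j(\Gamma_1\times Y)$ and $(\Phi^-)^j\mathcal T'\cong X^\vee|_{M_{n+1}}$. Hence \eqref{eq bil one} and \eqref{eq bil two} give
\[
\Bil_M(\mathcal T',\mathcal T)\cong\Bil_{M_{n+1}}(X^\vee,\Gamma_1\times Y)\cong\Bil_{G_n}(\nu^{1/2}X^\vee,Y).
\]
Every step is natural in $X$ and $Y$.
\end{proof}

For irreducible $X=\nu^{1/2}\pi$ and $Y=\pi'$, the target of $\Theta$ is the branching space. Indeed, the inverse transpose preserves the embedding $G_n\subset G_{n+1}$, so applying $\theta$ gives
\begin{equation}\label{eq branching space}
\Bil_{G_n}(\pi^\vee,\pi')=\Hom_{G_n}(\pi^\vee,\pi'^\vee)\cong\Hom_{G_n}(\pi,\pi').
\end{equation}

\subsection{Proof of sufficiency}

We prove (a)$\Rightarrow$(b)$\Rightarrow$(c)$\Rightarrow$(d) in Theorem \ref{thm main}.

Assume (a), and put $Z_{i,k}=I^L_{\fn_k}\circ D^R_{\fm_i}(\nu^{1/2}\pi)$. The strong commutativity of $(\Delta_i,\Delta'_k,Z_{i-1,k-1})$ gives a non-zero map
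\[
D^R_{\Delta_i}(Z_{i-1,k})\to\St(\Delta'_k)\times D^R_{\Delta_i}(Z_{i-1,k-1}).
\]
By induction on $k$, it follows that $D^R_{\Delta_i}(Z_{i-1,k})\cong Z_{i,k}$. Hence $D^R_\fm(Z_{0,s})\cong Z_{r,s}\cong\pi'$, which is (b).

Composing the maps \eqref{eq canonical} shows that (b) implies (c). In (c), we may take $\fm$ and $\fn$ to consist of singletons, by Corollary \ref{cor cuspidal cover}. Then Proposition \ref{prop restriction} and \eqref{eq branching space} give (d). \qed

\part{Proof of necessity of generalized relevance}

\section{Tight pairs}

\begin{definition}
A pair $(Y,X)$ of representations is \emph{$l$-tight} if $f^A\ne0$ for every non-zero map $f:A\times Y\to C\times X$ in which $A$ and $C$ have finite length and $n(A)=l$.
\end{definition}

If $n(X)=n(Y)+l$, then $(Y,X)$ is automatically $l$-tight: in this case $n(C)=0$ and $f^A=f^\flat$.

\begin{proposition}\label{prop image}
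Let $X,Y\in\Irr$ with $(Y,X)$ $l$-tight. Let $l_a(\beta)=l$, let $C$ have finite length, and let $f:\mu(\beta)\times Y\to C\times X$ be non-zero. Then the image of $f$ is isomorphic to $I^R_\fm(Y)$ for a multisegment $\fm$ with cuspidal support $\beta$.
\end{proposition}

\begin{proof}
We use induction on $l$, the case $l=0$ being clear. Let $\rho$ be a maximal element of $\beta$. Consider the segments $\Delta\subset\beta$ ending at $\rho$ for which there is a map
\[
f_1:\mu(\beta-\Delta)\times\St(\Delta)\times Y\to C\times X
\]
with the same image as $f$. The singleton $\{\rho\}$ is one of them. Take the longest, and put $S=\St(\Delta)$ and $B=\mu(\beta-\Delta)$.

The map $g=f_1\circ(R_B\times1_Y)$ is non-zero. Otherwise $f_1$ would factor through $\mathrm{coker}(R_B)\times Y$, and Lemma \ref{lem cokernel} would give either $f_1=0$ or a longer segment. Tightness gives $g^{S\times B}\ne0$, so $g^S\ne0$ by Lemma \ref{lem rules}(3). By Proposition \ref{prop identity}, $f_1$ factors through $B\times Y'$, where $Y'=I^R_\Delta(Y)$.

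We claim that $(Y',X)$ is $(l-n(S))$-tight. Let $v:S\times Y\twoheadrightarrow Y'$, and let $h:A\times Y'\to C'\times X$ be non-zero with $n(A)=l-n(S)$. Then $\tilde h=h\circ(1_A\times v)$ is non-zero, so $\tilde h^{A\times S}\ne0$. By Lemma \ref{lem rules}(3), $\tilde h^A=h^A\circ(v\boxtimes1_A)$ is non-zero, which proves the claim.

By induction, the image of $f$ is $I^R_{\fm'}(Y')$ for some $\fm'$ with support $\beta-\Delta$. As $\rho$ is maximal, an ascending order on $\fm'$ followed by $\Delta$ is ascending. Hence the image is $I^R_{\fm'+\Delta}(Y)$.
\end{proof}

\section{Tightness for standard modules}

\subsection{Two lemmas}

Both lemmas are well known. We use two standard vanishing statements for representations of finite length. All Ext groups vanish between representations with different cuspidal supports. If $\Ext^*(A,B)=0$, then $\Ext^*(A\boxtimes A',B\boxtimes B')=0$, by the K\"unneth formula.

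\begin{lemma}\label{lem generic}
Suppose $W$ has finite length and has a generic composition factor with cuspidal support $\beta$. Then there are non-zero maps $W\to\lambda(\beta)$ and $\mu(\beta)\to W$.
\end{lemma}

\begin{proof}
By (M1), the unique generic irreducible representation with support $\beta$ embeds in $\lambda(\beta)$. So the cuspidal representation from which $\lambda(\beta)$ is induced is a subquotient of the corresponding Jacquet module of $W$. Being cuspidal, it is also a quotient. Frobenius reciprocity gives the first map, and the second follows by duality.
\end{proof}

\begin{lemma}\label{lem ext}
If $\fa\ne\fb$, then $\Ext^i(\lambda(\fa),\mu(\fb))=0$ for all $i\ge0$.
\end{lemma}

\begin{proof}
Suppose that some Ext group is non-zero. We show $\fa=\fb$ by induction on $l_a(\fa)$. The two cuspidal supports agree. Let $\rho$ be a maximal element of this support, and let $\fp\subset\fa$ and $\fq\subset\fb$ consist of the segments ending at $\rho$. Then
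\[
\lambda(\fa)=\St(\fp)\times\lambda(\fa-\fp),\qquad\mu(\fb)=\mu(\fb-\fq)\times\St(\fq).
\]
The functor $A\mapsto\theta(A)^\vee$ exchanges the roles of $\fa$ and $\fb$, so we may assume $l_a(\fq)\le l_a(\fp)$.

By Frobenius reciprocity, some layer of $\Jac_{l_a(\fq)}(\lambda(\fa))$ has a non-zero Ext group with $\mu(\fb-\fq)\boxtimes\St(\fq)$. The first factor of this layer does not have $\rho$ in its support. So every segment of $\fp$ has gone entirely to the second factor, and by size the layer is $\lambda(\fa-\fp)\boxtimes\St(\fp)$. Comparing supports gives $\fp=\fq$, and induction gives $\fa-\fp=\fb-\fq$.
\end{proof}

\subsection{Choosing the size}

\begin{proposition}\label{prop standard}
Let $\widetilde Y$ be a standard module of $G_n$ and $\widetilde X$ a costandard module of $G_{n+1}$. There is $l\ge1$ such that $(\widetilde Y,\widetilde X)$ is $l$-tight and
\[
\Hom\big(\mu(\beta)\times\widetilde Y,\ \lambda(\gamma)\times\widetilde X\big)\ne0
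\]
for some $\beta,\gamma$ with $l_a(\beta)=l$.
\end{proposition}

\begin{proof}
{\bf Step 1: Definition of $l$.} Order the factors of $\widetilde Y$ so that the beginnings of the segments never increase, and those of $\widetilde X$ so that the ends never decrease. Let $0\le t\le n$. The geometric lemma filters $\Jac_t(\widetilde Y)$ by layers $Y_1\boxtimes Y_2$, and $\Jac_{n+1-t}(\widetilde X)$ by layers $X_1\boxtimes X_2$. All four factors are products of representations $\St(\Delta)$. The segments of $Y_2$ keep their beginnings and those of $X_1$ keep their ends. So $Y_2$ is a standard module and $X_1$ a costandard module of $G_t$.

Say that the two layers \emph{match} if $Y_2$ and $X_1$ have the same multisegment. In that case $\Hom(Y_2,X_1)\ne0$. Otherwise $\Ext^*(Y_2,X_1)=0$, by Lemma \ref{lem ext}. There is a match for $t=0$. Take the largest $t$ for which there is a match, and put $l=n+1-t$.

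\noindent{\bf Step 2: Tightness.} Let $A$ and $C$ have finite length, with $n(A)=l$ and $n(C)=l-1$. The kernel $\mathcal K$ of $p:\Jac_l(C\times\widetilde X)\to C\times\Jac_l(\widetilde X)$ is filtered by representations
\[
(C_1\times X_1)\boxtimes(C_2\times X_2),
\]
where $X_1\boxtimes X_2$ is a layer as in Step 1 with $t':=n(X_1)>t$. By the maximality of $t$,
\[
\Ext^*(\widetilde Y,C_1\times X_1)\cong\Ext^*(\Jac_{t'}(\widetilde Y),C_1\boxtimes X_1)=0.
\]
Hence $\Ext^*(\widetilde Y\boxtimes A,\mathcal K)=0$. Together with second adjointness, this shows that $f\mapsto f^A$ is a bijection
\begin{align}
\Hom(A\times\widetilde Y,C\times\widetilde X)&\cong\Hom(\widetilde Y\boxtimes A,C\times\Jac_l(\widetilde X))\notag\\
&\cong\Hom_{G_{l-1}\times G_t\times G_l}\big(\Jac_t(\widetilde Y)\boxtimes A,\ C\boxtimes\Jac_l(\widetilde X)\big),\label{eq three factors}
\end{align}
the second line being Frobenius reciprocity. In particular the pair is $l$-tight.

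\noindent{\bf Step 3: Non-vanishing.} Let $X_1\boxtimes X_2$ be the lowest layer of $\Jac_l(\widetilde X)$ that matches some layer of $\Jac_t(\widetilde Y)$. Let $Y_1\boxtimes Y_2$ be the highest layer that matches it. By Lemma \ref{lem generic}, there are non-zero maps $Y_1\to C:=\lambda(\gamma)$ and $A:=\mu(\beta)\to X_2$ for suitable $\beta,\gamma$. We get a non-zero map
\[
Y_1\boxtimes Y_2\boxtimes A\to C\boxtimes X_1\boxtimes X_2 .
\]
Pull it back to the corresponding step of the filtration of $\Jac_t(\widetilde Y)\boxtimes A$. It extends to all of $\Jac_t(\widetilde Y)\boxtimes A$, because no higher layer matches $X_1\boxtimes X_2$ and so the obstruction in $\Ext^1$ vanishes. The extension then lifts to a map into $C\boxtimes\Jac_l(\widetilde X)$, because no lower layer of $\Jac_l(\widetilde X)$ has any match. So \eqref{eq three factors} is non-zero.
\end{proof}

\section{Necessity of generalized relevance and the exhaustion theorem}

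\subsection{Proof of necessity}

We prove (d)$\Rightarrow$(a) in Theorem \ref{thm main}. Put $X=\nu^{1/2}\pi$ and $Y=\pi'$. Write $Y=\widetilde Y/N$ with $\widetilde Y$ standard, and embed $X$ in a costandard module $\widetilde X$. Take $l$ and a non-zero map
\[
\tilde f:\mu(\beta)\times\widetilde Y\to\lambda(\gamma)\times\widetilde X
\]
as in Proposition \ref{prop standard}. A non-zero map $A\times Y\to C\times X$ stays non-zero after composition with the maps induced by $\widetilde Y\twoheadrightarrow Y$ and $X\hookrightarrow\widetilde X$. By naturality, $(Y,X)$ is therefore $l$-tight as well.

\medskip
\noindent{\bf Step 1: The map $\tilde f$ descends.} By Theorem \ref{thm mult one}, $\Bil_{G_n}(\nu^{1/2}\widetilde X^\vee,\widetilde Y)$ is one-dimensional. By (d) and \eqref{eq branching space}, it is spanned by a form pulled back from $\Bil_{G_n}(\nu^{1/2}X^\vee,Y)$. So $\Theta(\tilde f)$ vanishes when the second argument lies in $N$, and also when the first lies in $\nu^{1/2}(\widetilde X/X)^\vee$. Apply the naturality and injectivity in Proposition \ref{prop restriction} to the pairs $(\widetilde X,N)$ and $(\widetilde X/X,\widetilde Y)$. We find that $\tilde f$ vanishes on $\mu(\beta)\times N$ and takes values in $\lambda(\gamma)\times X$. Thus it induces a non-zero map
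\[
f:\mu(\beta)\times Y\to\lambda(\gamma)\times X.
\]

\noindent{\bf Step 2: The multisegments.} By Proposition \ref{prop image}, the image $\omega$ of $f$ is irreducible and isomorphic to $I^R_\fm(Y)$, with $l_a(\fm)=l$. Dualizing the inclusion of $\omega$ gives a surjection $\mu(\gamma^\vee)\times X^\vee\twoheadrightarrow\omega^\vee$. The pair $(X^\vee,\omega^\vee)$ is automatically $(l-1)$-tight. So Proposition \ref{prop image} gives a multisegment $\fn$ with $\omega^\vee\cong I^R_{\fn^\vee}(X^\vee)$, that is, $\omega\cong I^L_\fn(X)$.

\medskip
\noindent{\bf Step 3: Strong commutativity.} Fix any ascending orders on $\fm$ and $\fn$. The composition
\[
h:\mu(\fm)\times Y\twoheadrightarrow\omega\hookrightarrow\lambda(\fn)\times X
\]
of the maps \eqref{eq canonical} is non-zero, so $h^{\mu(\fm)}\ne0$ by tightness. By Proposition \ref{prop grid}, $(\fm,\fn,X)$ is strongly RdLi-commutative and $D^R_\fm(X)\cong D^L_\fn(Y)\neq0$. Hence $(\pi,\pi')$ is relevant. This completes the proof of Theorem \ref{thm main}. \qed

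\subsection{Proof of Theorem \ref{thm exhaustion}}

The derivative $\pi^{(i)}$ is the space of Whittaker coinvariants of $\Jac_i(\pi)$ in the factor $G_i$. Write the maximal $\tau$-isotypic quotient of $\Jac_i(\pi)$ as $\tau\boxtimes W$. Then $W$ has finite length and a non-zero Whittaker functional. By Lemma \ref{lem generic} and Frobenius reciprocity, $\pi$ embeds in $\tau\times\lambda(\beta)$ for some $\beta$. Applying $A\mapsto\theta(A)^\vee$ gives a surjection $\mu(\beta)\times\tau\twoheadrightarrow\pi$. The pair $(\tau,\pi)$ is automatically $i$-tight, so $\pi\cong I^R_\fm(\tau)$ for some $\fm$ by Proposition \ref{prop image}. Equivalently, $\tau\cong D^R_\fm(\pi)$. \qed

\end{document}
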